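\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\br}{{\bf r}}
\newcommand{\bj}{{\bf j}}
\newcommand{\bJ}{{\bf J}}
\newcommand{\be}{{\bf e}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bA}{{\bf A}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bI}{{\bf I}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\curl}{\nabla\times}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\title{Many-Electron Systems at Strong Constrained Current}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The lowest energy of $N$ interacting electrons carrying a prescribed current density is studied in a periodic box. A minimizing ensemble and a vector Lagrange multiplier are shown to exist for every current of finite energy. The problem is then solved at strong current. For any $C^2$ profile $\bj$ with $\int|\bj|=N$, the current $\lambda\bj$ costs the energy
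$\frac12N\lambda^2+\frac12\lambda\int|\bj|\,|\curl(\bj/|\bj|)|+O(\lambda^{2/3})$.
The remainder is bounded for generic profiles without stagnation points. The limiting density and multiplier are found explicitly. Correlated wave functions attain both terms for all $N\ge2$. Whenever the second term is nonzero, Hartree-Fock theory, and Kohn-Sham or configuration interaction schemes with a fixed number of orbitals, make an error that grows at least linearly with the current.
\end{abstract}

Fixing the current, instead of the bias, offers a way to treat current-carrying electrons by variational methods. Kosov and Greer \cite{kg} imposed the current through a vector Lagrange multiplier $\bA$. They obtained a many-electron Schr\"odinger equation, with Hartree-Fock and Kohn-Sham versions, and solved the last of these for the uniform gas. The approach was developed for molecular devices \cite{kosov}, and its limits as a theory of conductance were examined by Bokes, Mera and Godby \cite{bmg}. The derivation in \cite{kg} assumes that a minimizer and a multiplier exist, and it does not give the energy of a general current distribution.

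Rigorous work has concerned the related problem of current-density functional theory \cite{vr}, where the density is prescribed as well. States with given density and current were constructed by Lieb and Schrader \cite{ls} and by Tellgren, Kvaal and Helgaker \cite{tkh}, and the minimum is known to be attained \cite{klth}. Sen and Tellgren \cite{st} bounded the kinetic energy from below in terms of the vorticity. Csirik, Laestadius and Tellgren \cite{clt} gave an explicit upper bound, whose sharp constant they leave as a conjecture. To our knowledge, none of the published upper bounds meets the lower one for a general flow with vorticity.

In this letter, we prove matching upper and lower bounds at strong current, for arbitrary flow patterns and with the Coulomb interaction included. We first establish the constrained Schr\"odinger equation. We then determine the energy, the density and the multiplier. Finally we show that the orbital approximations proposed in \cite{kg} do not reproduce the energy beyond leading order.

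We begin with the setting and a precise statement of the results. There are $N$ electrons of spin $\frac12$ in a periodic cube of side $L$, and in atomic units
\begin{equation}
H=\sum_i\Big(-\tfrac12\Delta_i+v(\br_i)\Big)+\sum_{i<k}w(\br_i-\br_k).
\end{equation}
We assume $v\in L^{3/2}$ and $-C\le w(\br)=w(-\br)\le C/|\br|$, which covers nuclei and the periodic Coulomb repulsion. A \emph{state} is an $N$-electron density operator with finite kinetic energy $T$. Its density is $\rho$ and its paramagnetic current is $\bJ$. Let $E[\bJ]$ be the infimum of $\langle H\rangle$ over all states with current $\bJ$, the density being free. Let $E_\Psi[\bJ]$ be the infimum over wave functions. Let $E_M[\bJ]$ be the infimum over states with at most $M$ occupied spatial natural orbitals, these orbitals being arbitrary.

We write the prescribed current as $\lambda\bj$, where $\bj$ is a $C^2$ field, $\int|\bj|=N$ and $\lambda\ge2$. Thus $\lambda$ is the mean drift speed. The flow direction and its weighted vorticity are
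\begin{equation}
\be=\frac{\bj}{|\bj|},\qquad K=\int_{\bj\neq0}|\bj|\,|\curl\be|\,d\br .
\end{equation}
Where $\bj=0$ we let $\be$ be any fixed unit vector. We call $\bj$ \emph{regular} if it is smooth, has no zeros, and every zero of $\curl\be$ has an invertible Jacobian. By Thom's transversality theorem, regular profiles are open and dense among the smooth profiles without zeros.

\begin{itemize}
\item[(I)] Let $\bJ$ be the current of any state; every $C^2$ field is such a current. Then $E[\bJ]$ is attained. There is a real vector distribution $\bA$ such that each wave function in a minimizing ensemble is a ground state of
\begin{equation}
\Big(H+\sum_i\frac1{2i}\big[\nabla_i,\bA(\br_i)\big]_+\Big)\Psi={\cal E}\Psi ,
\label{schr}
\end{equation}
understood as an equation for quadratic forms on the Sobolev space $H^1$.

\item[(II)] For every $C^2$ profile,
\begin{equation}
E[\lambda\bj]=\tfrac12N\lambda^2+\tfrac12K\lambda+O(\lambda^{2/3}),
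\label{main}
\end{equation}
and the same holds for $E_\Psi$ if $N\ge2$. Every minimizer and every multiplier obey
\begin{equation}
\int\big|\rho-|\bj|\big|=O(\lambda^{-2/3}),\qquad
\int\bA\cdot\bg=-\lambda\int\be\cdot\bg+O(\lambda^{1/3}),
\label{rhoA}
\end{equation}
for each smooth field $\bg$ supported where $\bj\ne0$. If $\bj$ is regular, the remainder for $E$ in eq.~(\ref{main}) is $O(1)$ and the density error is $O(1/\lambda)$.

\item[(III)] There is a constant $c_M>0$, depending only on $M$, such that
\begin{equation}
\liminf_{\lambda\to\infty}\frac{E_M[\lambda\bj]-E[\lambda\bj]}{\lambda}\ge\tfrac12c_MK .
\label{gap}
\end{equation}
\end{itemize}
Constants $C$ never depend on $\lambda$. The constant in the $O(\lambda^{2/3})$ remainder depends on $\bj$ only through a bound on its $C^2$ norm.

It is convenient to collect the spatial natural orbitals $\varphi_k$ and their occupations $n_k$ into one vector, $\psi=(\sqrt{n_k}\,\varphi_k)_k$. Then
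\begin{equation}
\rho=|\psi|^2,\qquad \bJ=\im\langle\psi,\nabla\psi\rangle,\qquad 2T=\int|\nabla\psi|^2 ,
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the inner product of the vectors at a fixed point. Conversely, any Hilbert space valued $\psi\in H^1$ with $\int|\psi|^2=N$ defines a kernel $\gamma(\br,\br')=\langle\psi(\br'),\psi(\br)\rangle$. If $\gamma\le2$ as an operator, it is the spin-summed density matrix of a state \cite{coleman}. By Lieb's variational principle \cite{lieb81}, that state can be chosen so that the expectation of the nonnegative interaction $w+C$ is at most its Hartree-Fock value. This in turn is at most $\frac12\iint\rho\,(w+C)\,\rho$.

The bound on $\gamma$ survives multiplication by any field $u(\br)$ of unit vectors, with components $u_\alpha$. Indeed, if $\gamma\le c$, then for every function $f$
\begin{equation}
\Big|\int f^*\,\psi\otimes u\Big|^2=\sum_\alpha\Big|\int f^*u_\alpha\psi\Big|^2
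\le c\sum_\alpha\int|fu_\alpha|^2=c\int|f|^2 .
\label{pauli}
\end{equation}
We also use that, by Sobolev's inequality, for every $\eta>0$
\begin{equation}
\Big|\int v\rho\Big|+\int\rho^{4/3}\le\eta\int|\nabla\sqrt\rho|^2+C_\eta .
\label{sob}
\end{equation}

We now derive (I). Along a minimizing sequence $\Gamma_n$ the kinetic energy is bounded. Since $H$ has compact resolvent, a subsequence of $\Gamma_n^{1/2}$ converges strongly in the Hilbert-Schmidt norm, and its gradients converge weakly. The current is a product of these two factors, so it is preserved in the limit. The energy is lower semicontinuous, so the limit is a minimizer (compare \cite{klth}).

The key observation is that the currents of all states form a \emph{vector space}. The set is convex, and complex conjugation shows that it is symmetric. It is also closed under doubling. The field $\psi\otimes\psi/|\psi|$ is a Lipschitz function of $\psi$, hence lies in $H^1$. It has density $\rho$ and current $2\bJ$, and it is admissible by eq.~(\ref{pauli}).

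Thus $E$ is a finite convex function on a vector space. The Hahn-Banach theorem, applied to its directional derivative at $\bJ$, gives a linear functional $\ell$ with
\begin{equation}
E[\bJ']+\ell(\bJ')\ge E[\bJ]+\ell(\bJ)\equiv{\cal E}\qquad\mbox{for all }\bJ'.
\label{sub}
\end{equation}
Applied to a state $\Gamma$ and to its complex conjugate, this gives $|\ell(\bJ_\Gamma)|\le\Tr\Gamma H-{\cal E}$. Hence $\Psi\mapsto\ell(\bJ_\Psi)$ is a bounded quadratic form on $H^1$. The same bound, applied to the tail of $\Gamma=\sum p_k|\Psi_k\rangle\langle\Psi_k|$, gives $\ell(\bJ_\Gamma)=\sum p_k\ell(\bJ_{\Psi_k})$.

Every normalized $\Psi$ has $\langle\Psi|H|\Psi\rangle+\ell(\bJ_\Psi)\ge{\cal E}$, and in a minimizing ensemble equality holds on average. It therefore holds for each member. Equations (\ref{univ}) and (\ref{trial}) below, with uniform density and $\varepsilon=1$, show that $E$ is bounded on bounded sets of $C^2$ fields. So $\ell$ restricts to a distribution $\bA$. For smooth $\Psi$ we have $\ell(\bJ_\Psi)=\int\bA\cdot\bJ_\Psi$, and eq.~(\ref{schr}) follows by continuity. Distributional multipliers were obtained by convex analysis for one-dimensional densities in \cite{sutter}.

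We next construct trial states that carry a given velocity field $\bV$ exactly. Gaussian kernels and position-dependent coherent states have been used for such purposes before \cite{tkh,clpt}, and the geometric idea is close to Tian's peak sections \cite{tian}. Here the Gaussians are squeezed along the local flow, and a conjugate factor cancels the current caused by the squeezing.

Suppose that $\bV=\nabla\theta+\sum_{l=1}^nP_l\nabla Q_l$ in an open set. Let $B(\br)>0$ and $S(\br)$ be real symmetric $n\times n$ matrices, all data being $C^1$. Define a unit vector $u(\br)\in L^2(\mathbb R^{2n})$ by
\begin{align}
u(\br;y,y')&=e^{i\theta+iP\cdot\xi}\,G(\br;\xi)\,G^*(\br;y'),\qquad \xi=Q(\br)-y,\\
G(\br;\xi)&=(\det2\pi B)^{-1/4}\exp\Big(-\tfrac14\,\xi\cdot B^{-1}\xi-\tfrac i2\,\xi\cdot S\xi\Big).\nonumber
\end{align}
With $R_k=\partial_kP-S\,\partial_kQ$, differentiation gives
\begin{align}
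\frac{\partial_ku}{u}&=iV_k+\big(iR_k-\tfrac12B^{-1}\partial_kQ\big)\cdot\xi+\beta_k(\xi)+\beta_k^*(y'),\\
\beta_k(\xi)&=\tfrac14\big(\xi\cdot B^{-1}(\partial_kB)B^{-1}\xi-\Tr B^{-1}\partial_kB\big)-\tfrac i2\,\xi\cdot(\partial_kS)\xi .\nonumber
\end{align}
Under the weight $|u|^2$, the variables $\xi$ and $y'$ are independent centered Gaussians with covariance $B$. The real part of $\beta_k$ has mean zero, and the means of the two imaginary parts cancel. Hence $\langle u,\nabla u\rangle=i\bV$ exactly. Odd and even terms are uncorrelated, so Wick's rule gives
\begin{align}
|\nabla u|^2=|\bV|^2&+\sum_k\Big(R_k\cdot BR_k+\tfrac14\,\partial_kQ\cdot B^{-1}\partial_kQ\Big)\nonumber\\
&+\sum_k\Big(\Tr(B\,\partial_kS)^2+\tfrac14\Tr(B^{-1}\partial_kB)^2\Big).
\label{gauss}
\end{align}
Local fields $u_i$ with the same $\bV$ are joined by the direct sum $u=\bigoplus_i\chi_iu_i$, where $\sum\chi_i^2=1$. This preserves $\langle u,\nabla u\rangle=i\bV$ and gives $|\nabla u|^2=\sum\chi_i^2|\nabla u_i|^2+\sum|\nabla\chi_i|^2$.

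For an arbitrary $C^2$ field $\bV$ we take $n=3$, $\theta=0$, $Q=\br$, $P=\bV$ and $S_{kl}=\frac12(\partial_kV_l+\partial_lV_k)$. Then $R_k=\frac12\bnu\times\hat{\bf x}_k$, where $\bnu=\curl\bV$. Given any positive $C^1$ function $\varepsilon(\br)$, we put
\begin{equation}
\kappa=(|\bnu|^2+\varepsilon^2)^{1/2},\qquad
B^{-1}=\kappa\,{\bf 1}-\frac{\bnu\bnu^{T}}{\kappa+\varepsilon}.
\end{equation}
This matrix has eigenvalue $\varepsilon$ along $\bnu$ and $\kappa$ across it. The first sum in eq.~(\ref{gauss}) equals $|\bnu|^2/2\kappa+\kappa/2+\varepsilon/4\le|\bnu|+\varepsilon$. For the second sum, note that $\|B\|\le1/\varepsilon$. Also $B^{-1}$ is smooth and homogeneous of degree one in $(\bnu,\varepsilon)$, hence Lipschitz. After joining a fixed finite number of charts we have, throughout the box,
\begin{equation}
|\nabla u|^2\le|\bV|^2+|\curl\bV|+\varepsilon+C\Big(1+\frac{|\nabla^2\bV|^2+|\nabla\varepsilon|^2}{\varepsilon^2}\Big).
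\label{univ}
\end{equation}

Now let $0<\rho_0\le C$ be a $C^1$ density with $\int\rho_0=N$. We use the equidensity orbitals \cite{harriman,lieb83}
\begin{equation}
\phi_k=\sqrt{\frac{\rho_0}{2N+1}}\;e^{ikf(x)},\quad |k|\le N,\qquad
f(x)=\frac{2\pi}N\int_0^xdx'\!\int dy\,dz\,\rho_0 .
\end{equation}
They are orthogonal, have norm less than one, and carry no net current. By eq.~(\ref{pauli}), $\psi=\phi\otimes u$ has $\gamma\le1$. Its density is $\rho_0$ and its current is $\rho_0\bV$. The cross term in $|\nabla\psi|^2$ vanishes, because $\langle\phi,\nabla\phi\rangle$ is real and $\langle u,\nabla u\rangle$ is imaginary. Since $f'$ and the external and Hartree energies are bounded,
\begin{equation}
2E[\rho_0\bV]\le\int\big(|\nabla\sqrt{\rho_0}|^2+\rho_0|\nabla u|^2\big)+C .
\label{trial}
\end{equation}

To apply this to a profile that may have zeros, we introduce
\begin{gather}
\delta=\lambda^{-2},\qquad m=(|\bj|^2+\delta^2)^{1/2},\qquad \ba=\bj/m,\qquad \bom=m\,\curl\ba,\nonumber\\
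h=\frac{m+|\nabla\bj|^2}{m^2},\qquad \varepsilon=(\lambda h)^{2/3}.
\end{gather}
Because $\nabla^2\bj$ is bounded and $|\nabla m|\le|\nabla\bj|$, direct differentiation shows
\begin{equation}
|\nabla\ba|^2+|\nabla^2\ba|+|\nabla\ln\varepsilon|^2\le Ch .
\label{der}
\end{equation}
For each component $j_l$ and each exponent $p$, integration by parts gives
\[
\int\frac{|\nabla j_l|^2}{(j_l^2+\delta^2)^{p/2}}=-\int\Delta j_l\int_0^{j_l}\frac{dt}{(t^2+\delta^2)^{p/2}} .
\]
Taking $p=1$ and $p=\frac12$, we find $\int|\nabla\bj|^2/m\le C\ln\lambda$ and $\int|\nabla\bj|^2/\sqrt m\le C$. Since $mh^{2/3}=(\sqrt m+|\nabla\bj|^2/\sqrt m)^{2/3}$, it follows that
\begin{equation}
\int mh\le C\ln\lambda,\qquad \int m\varepsilon\le C\lambda^{2/3}.
\label{ints}
\end{equation}
Where $\bj\ne0$ we have $\bom=\curl\bj-|\ba|^2\,\nabla|\bj|\times\be$. The same expression without the factor $|\ba|^2$ is $|\bj|\,\curl\be$. On the zero set of $\bj$, $\nabla\bj=0$ almost everywhere. Hence both $|\bom|$ and $|\ba||\bom|$ differ from the integrand of $K$ by at most $C|\nabla\bj|\,\delta^2/m^2\le C|\nabla\bj|\sqrt{\delta/m}$. By the Schwarz inequality,
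\begin{equation}
\lambda\int|\bom|=\lambda K+O(\sqrt{\ln\lambda}),\qquad
\lambda\int|\ba||\bom|=\lambda K+O(\sqrt{\ln\lambda}).
\label{om}
\end{equation}

We choose $\rho_0=m/\alpha$ and $\bV=\alpha\lambda\ba$, where $\alpha=\int m/N=1+O(\delta)$. Then $\rho_0\bV=\lambda\bj$, and
\[
\int\rho_0|\bV|^2\le\alpha N\lambda^2=N\lambda^2+O(1),\qquad
\int\rho_0|\curl\bV|=\lambda\int|\bom| .
\]
By eq.~(\ref{der}), all remaining integrands in eqs.~(\ref{univ}) and (\ref{trial}) are at most $Cm(1+h+\varepsilon)$. Equations (\ref{ints}) and (\ref{om}) now give the upper bound in eq.~(\ref{main}).

We turn to the lower bound. Its starting point is the inequality of Sen and Tellgren \cite{st},
\begin{equation}
|\nabla\psi|^2\ge|\nabla\sqrt\rho|^2+\frac{|\bJ|^2}\rho+\big|\curl\bJ-\nabla\ln\rho\times\bJ\big| ,
\label{sen}
\end{equation}
valid where $\rho>0$. To see it, split $\partial_k\psi$ into a part along $\psi$ and a part $\psi_k^\perp$ orthogonal to $\psi$. The parallel parts give the first two terms. The identity $(\curl\bJ)_3=2\im\langle\partial_1\psi,\partial_2\psi\rangle$ shows that the third component of the last vector is $2\im\langle\psi_1^\perp,\psi_2^\perp\rangle$. This is at most $\sum_k|\psi_k^\perp|^2$, and the axes are arbitrary.

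Inequality (\ref{sen}) is not enough here, because the density is free. Small rapid modulations of $\rho$ could cancel the last term, and we must show that they do not pay. For a state with current $\lambda\bj$, define
\begin{equation}
Y=\lambda^2\int\frac{(\rho-|\bj|)^2}\rho=\lambda^2\int\frac{|\bj|^2}\rho-N\lambda^2,
\qquad s=\ln\frac\rho m .
\end{equation}
We have $|\bj|^2/\rho+\rho\ge(|\bj|^2/m)(e^{-s}+e^s)\ge(|\bj|^2/m)(2+s^2)$ and $|\bj|^2/m\ge|\bj|-\delta$. Therefore
\begin{equation}
Y\ge\lambda^2\int\frac{|\bj|^2}m\,s^2-2\lambda^2\delta L^3 .
\label{Y}
\end{equation}
Let $\bb$ be any Lipschitz field with $|\bb|\le|\ba|$. Since $\bom=\curl\bj-\nabla\ln m\times\bj$,
\begin{align}
\int\big|\curl\bj-\nabla\ln\rho\times\bj\big|
&\ge\int\bb\cdot\bom-\int\nabla s\cdot(\bj\times\bb)\nonumber\\
&=\int\bb\cdot\bom+\int s\,\nabla\cdot(\bj\times\bb),
\label{parts}
\end{align}
and moreover
\begin{equation}
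|\nabla\cdot(\bj\times\bb)|\le|\bj|\Big(\frac{|\curl\bj|}m+|\curl\bb|\Big).
\label{div}
\end{equation}
The integration by parts is justified by replacing $\ln\rho$ with $\ln(\rho+t)$ and letting $t\to0$. Dominated convergence applies because $\sqrt\rho\in H^1$ and $|\bj|^2/\rho\in L^1$ make $|\bj||\nabla\ln\rho|$ and $|\bj||\ln\rho|$ integrable.

We integrate eq.~(\ref{sen}), insert eq.~(\ref{parts}), and use eq.~(\ref{Y}) for one half of $Y$. We then minimize over $s$ at each point, using eq.~(\ref{div}). The term $\int|\nabla\sqrt\rho|^2$ controls the external potential by eq.~(\ref{sob}), and $w$ is bounded below. The result is
\begin{equation}
2\langle H\rangle\ge N\lambda^2+\frac Y2+\lambda\int\bb\cdot\bom
-\int\Big(\frac{|\curl\bj|^2}m+m|\curl\bb|^2\Big)-C .
\label{lower}
\end{equation}
Take $\bb=|\ba|\,\bnu/(|\bnu|^2+\varepsilon^2)^{1/2}$ with $\bnu=\lambda\curl\ba$. Then $\lambda\,\bb\cdot\bom\ge\lambda|\ba||\bom|-m\varepsilon$, and eq.~(\ref{der}) gives $|\nabla\bb|^2\le C(h+\varepsilon)$. With eqs.~(\ref{ints}) and (\ref{om}), this completes the proof of eq.~(\ref{main}) for $E$. It also shows that $Y\le C\lambda^{2/3}$ for a minimizer. The density estimate in eq.~(\ref{rhoA}) follows from $\int|\rho-|\bj||\le\sqrt{NY}/\lambda$.

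For a regular profile we can take $\delta=0$, $\rho_0=|\bj|$ and $\bV=\lambda\be$. Let $d(\br)$ be the distance to the finitely many zeros of $\curl\be$, with $d=1$ if there are none. In eq.~(\ref{lower}) we put $\bb=\curl\be/(|\curl\be|^2+t^2)^{1/2}$ and let $t\to0$. Uniformly in $t$ we have $|\nabla\bb|\le C/d$, which is square integrable. The error in the lower bound is thus $O(1)$.

For the upper bound we follow the vortex lines. Where $\curl\be\neq0$ there are local Clebsch potentials, $\be=\nabla\theta_0+p\nabla q$. In eq.~(\ref{gauss}) we take $n=1$, $\theta=\lambda\theta_0$, $P=\lambda p$, $Q=q$, $S=\lambda\sigma$ and $B=\tau/\lambda$, with
\begin{equation}
\sigma=\frac{\nabla p\cdot\nabla q}{|\nabla q|^2},\qquad
\tau=\frac{|\nabla q|}{2|\nabla p-\sigma\nabla q|}.
\end{equation}
The first sum in eq.~(\ref{gauss}) becomes exactly $\lambda|\nabla p\times\nabla q|=\lambda|\curl\be|$. The second becomes $\tau^2|\nabla\sigma|^2+\frac14|\nabla\ln\tau|^2$, which does not depend on $\lambda$.

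Near a zero of $\curl\be$, placed at the origin, the fields $t^{-1}(\curl\be)(t\br)$ converge smoothly as $t\to0$ to a linear field with no other zero. The potentials $p,q$ can therefore be chosen uniformly on all rescaled dyadic shells. Undoing the scaling, the second sum and the cost of joining the charts are both at most $C/d^2$. Hence $|\nabla u|^2\le\lambda^2+\lambda|\curl\be|+C/d^2$. Isolated points are removable for bounded $H^1$ fields, so eq.~(\ref{trial}) gives a remainder $O(1)$. Then eq.~(\ref{lower}) gives $Y\le C$, which is the improved density estimate.

We can now read off the multiplier. For $|t|=\lambda^{1/3}$, write $\lambda\bj+t\bg=\lambda'\bj'$ with $\int|\bj'|=N$. Then $N\lambda'=N\lambda+t\int\be\cdot\bg+O(t^2/\lambda)$. The vorticity term is homogeneous of degree one in the current, and it changes by $O(|t|)$ because $\bj\ne0$ on the support of $\bg$. Equation (\ref{main}) holds uniformly for $\bj'$, so eq.~(\ref{sub}) yields
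\begin{equation}
-t\int\bA\cdot\bg\le E[\lambda\bj+t\bg]-E[\lambda\bj]=\lambda t\int\be\cdot\bg+O(\lambda^{2/3}).
\end{equation}
The two signs of $t$ give the second estimate in eq.~(\ref{rhoA}).

It remains to replace the trial ensemble by one wave function when $N\ge2$. For even $N$ this is Smith's pairing argument \cite{smith}, and odd $N$ needs a further step. Order the occupations of the trial density matrix as $1\ge n_1\ge n_2\ge\dots$, and lay half-open intervals of these lengths end to end on $[0,N)$. To each $t\in[0,1)$ we assign a determinant of natural orbitals as follows.
\begin{itemize}
\item For even $N$, doubly occupy the orbitals whose intervals contain $2t,\,2t+2,\dots,2t+N-2$.
\item For odd $N$, doubly occupy those whose intervals contain $2t+1,\,2t+3,\dots,2t+N-2$. Place one electron in the orbital whose interval contains $t$, with spin up or down according to the parity of its index.
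\end{itemize}
Let $\Psi$ be the sum of the distinct determinants, each multiplied by the square root of the measure of its set of $t$. Orbital $k$ then has mean occupation $n_k$.

No two of these determinants are connected by moving one electron without a spin flip. This is clear for even $N$. For odd $N$ there are two possible moves. If an electron leaves a pair to join the unpaired one, two different intervals would each meet both $[0,1)$ and $[1,N)$, which is impossible. If the unpaired electron moves, then $2t+1$ and $2t'+1$ lie in the same interval $k$, so $|t-t'|<n_k/2$. All earlier intervals have length at least $n_k$. The two singly occupied orbitals are therefore neighbors, and they have opposite spins.

Thus $\Psi$ has the same spin-summed density matrix as the trial ensemble, and so the same $\rho$, $\bJ$ and $T$. With $D=\nabla-i\lambda\be$, any state of current $\lambda\bj$ satisfies
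\begin{equation}
X\equiv\int|D\psi|^2=2T-N\lambda^2 ,
\label{X}
\end{equation}
and here $X\le C\lambda$. The diamagnetic inequality and Hardy's inequality \cite{ll} bound the interaction energy of $\Psi$ by $C(1+X)^{1/2}=O(\lambda^{1/2})$. Since $E_\Psi\ge E$, statement (II) is proved.

We next examine the Hartree-Fock and configuration interaction approximations. A determinant has at most $2N$ spatial natural orbitals, and an expansion in $M$ spatial orbitals has at most $M$. It is therefore enough to prove (III). The obstruction is that finitely many functions in the lowest Landau level cannot have uniform total density. This is a form of Calabi's rigidity \cite{calabi}, and the Taylor series argument below also appears in the theory of Chern bands \cite{sf}.

On the unit disc of the complex plane, let $c$ be the infimum, over $\mathbb C^M$-valued $U\in H^1$, of the mean value of
\begin{equation}
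\big|(2\partial_{\bar z}+z/2)U\big|^2+(|U|-1)^2 .
\label{disc}
\end{equation}
We claim $c>0$. Otherwise, along a minimizing sequence, $F=e^{|z|^2/4}U$ is bounded in $L^2$ and $\partial_{\bar z}F\to0$ in $L^2$. By interior elliptic estimates, a subsequence converges locally to a holomorphic $F$ with $|F|^2=e^{|z|^2/2}$. Comparing powers of $z$ and $\bar z$ shows that its Taylor coefficients are all nonzero and mutually orthogonal. That is impossible in $\mathbb C^M$.

Now let $\psi$ be $\mathbb C^M$-valued with current $\lambda\bj$. We show that
\begin{equation}
\liminf_{\lambda\to\infty}X/\lambda\ge(1+c/24)\,K .
\label{XM}
\end{equation}
We may assume $X\le C\lambda$. The field $\bI=\im\langle\psi,D\psi\rangle=\lambda(\bj-\rho\be)$ satisfies $\int|\bI|^2/\rho=Y\le X$. Hence
\begin{equation}
\int|\bI|=\lambda\int\big|\rho-|\bj|\big|=O(\lambda^{1/2}),\qquad
\lambda\int\big(\sqrt\rho-\sqrt{|\bj|}\big)^2\le\frac Y\lambda=O(1).
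\label{small}
\end{equation}
Let $0\le\chi\le1$ be smooth, with compact support in the open set where $\bj$ and $\curl\be$ are both nonzero. There, let $\bn_1,\bn_2,\bn$ be a right-handed orthonormal frame with $\bn$ along $\curl\be$. The quantity $\Theta=|(\bn_1+i\bn_2)\cdot D\psi|^2$ does not depend on the choice of $\bn_1,\bn_2$. Expanding the square gives
\[
|D\psi|^2=|\bn\cdot D\psi|^2+\Theta+\bn\cdot\curl\bI+\lambda\rho\,|\curl\be| .
\]
We multiply by $\chi$, integrate by parts and use eq.~(\ref{small}):
\begin{equation}
X\ge\int\chi\Theta+\lambda\int\chi\,|\bj|\,|\curl\be|-O(\lambda^{1/2}).
\label{bog}
\end{equation}

For $\br_0$ in the support of $\chi$, let $Z(\br_0)$ be the cylinder centered at $\br_0$ with axis $\bn(\br_0)$. Its radius and height both equal $l(\br_0)=(\lambda|\curl\be(\br_0)|)^{-1/2}$. In this cylinder, $\lambda\be$ equals a gradient plus $\frac12\lambda\,\curl\be(\br_0)\times(\br-\br_0)$, up to $O(1)$. The frame is constant up to $O(l)$, and so is $\sqrt{|\bj|}$. We remove the gradient by a gauge transformation, rescale lengths by $l$, and divide $\psi$ by $|\bj(\br_0)|^{1/2}$. The definition of $c$, applied to each cross section, then gives
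\begin{equation}
c\,\lambda\,|\bj|\,|\curl\be|\,(\br_0)\le\frac1{|Z(\br_0)|}\int_{Z(\br_0)}(2\Theta+CW),
\label{cyl}
\end{equation}
where $W=1+\rho+|D\psi|^2/\lambda+\lambda(\sqrt\rho-\sqrt{|\bj|})^2$. By eq.~(\ref{small}), $\int W=O(1)$.

Multiply eq.~(\ref{cyl}) by $\chi(\br_0)$ and integrate over $\br_0$. For large $\lambda$, the condition $\br\in Z(\br_0)$ implies $|\br-\br_0|\le2l(\br)$ and $|Z(\br_0)|\ge3l(\br)^3$. Each point $\br$ therefore receives a weight of at most $12\chi(\br)+O(\lambda^{-1/2})$. Since $\Theta\le2|D\psi|^2$, we obtain
\[
c\,\lambda\int\chi\,|\bj|\,|\curl\be|\le24\int\chi\Theta+O(\lambda^{1/2}).
\]
We insert this into eq.~(\ref{bog}), let $\lambda\to\infty$, and then let $\chi$ increase to one. This proves eq.~(\ref{XM}). Finally $\int|\nabla\sqrt\rho|^2\le X$, so eqs.~(\ref{sob}) and (\ref{X}) give
\begin{equation}
\langle H\rangle\ge\tfrac12N\lambda^2+(\tfrac12-\eta)X-C_\eta
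\label{HX}
\end{equation}
for every $\eta>0$. Together with eq.~(\ref{main}), this is (III) with $c_M=c/24$.

Density functional theory is affected in two ways. First, eq.~(\ref{HX}) also holds for the Kohn-Sham energy with any exchange-correlation functional bounded below by $-C\int\rho^{4/3}$. The constrained Kohn-Sham scheme of \cite{kg} thus has the error (\ref{gap}) whenever the number of occupied orbitals stays bounded. For $K>0$ that number must grow without limit as the current increases, so fractional occupations are unavoidable.

Second, our trial states also apply at prescribed density. Let $\rho>0$ be smooth and let $\bV$ be a fixed $C^2$ field. Apply eqs.~(\ref{univ}) and (\ref{trial}) to $\lambda\bV$ with $\varepsilon=\lambda^{2/3}$, and compare with eq.~(\ref{sen}). For the ensemble Vignale-Rasolt functional this gives
\begin{equation}
F_{\rm VR}[\rho,\lambda\rho\bV]=\tfrac12\int\rho\,\big(\lambda^2|\bV|^2+\lambda|\curl\bV|\big)+O(\lambda^{2/3}).
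\end{equation}
The vorticity bound of \cite{st} is therefore asymptotically attained for every such pair.

Two examples illustrate the result. For a uniform current $I_x$ through the box, $\lambda=I_xL/N$ and $K=0$. The leading multiplier is $A_x=-I_x/(N/L)$, which is the value found in \cite{kg} for the uniform Kohn-Sham gas. The same leading multiplier holds for any wire profile $\bj=j(y,z)\hat{\bf x}$ with $j>0$, in any external potential and with full correlation. Here again $K=0$, because the density absorbs the shear. As a second example, take the steady flow $\bj=NL^{-3}(\cos kz,\sin kz,0)$ with $k=2\pi/L$. Then $\curl\be=-k\be$, the profile is regular, and
\begin{equation}
E[\lambda\bj]=\tfrac12N(\lambda^2+k\lambda)+O(1).
\end{equation}
Every determinant lies above this by at least a constant times $\lambda$ when $\lambda$ is large, even if $w=0$.

In summary, the constrained Schr\"odinger equation holds for every current of finite energy, provided ensembles and distributional multipliers are admitted. At strong current its energy is given by two universal terms. The first is the classical drift energy. The second is the zero-point energy of the lowest Landau level in the field $\lambda\curl\be$, and it cannot be reached with a bounded number of orbitals. The external potential and the interaction enter only the remainder.

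These results hold at fixed $N$ and $L$. We have not shown that the exponent $2/3$ is optimal, and the constant $c_M$ is not explicit. They concern the constrained minimum itself, and leave unchanged the objections of \cite{bmg} to identifying it with a steady state driven by reservoirs.

\end{document}
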